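# Thermal stability and dynamical instability of quasitopological black branes of arbitrary order with nonlinear source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static and rotating AdS black branes of quasitopological gravity of any order, in $n+1\ge5$ dimensions, coupled to a general class of nonlinear electrodynamics. We prove that the mass is a strictly convex function of entropy, charge and angular momenta on the whole family, so that every brane is thermally stable. We then show that this stability is lost once inhomogeneous perturbations are admitted. Far from the horizon, their leading four-derivative terms depend on the theory through a single number $\alpha$. If $\alpha\ne0$, every brane has perturbations of negative energy and its linearized initial value problem is ill posed. This happens in the tensor channel for $\alpha<0$ and in the vector channel for $\alpha>0$. In five dimensions we find $\alpha$ to all orders. There, every polynomial quasitopological theory whose brane equation differs from the Gauss-Bonnet one is unstable for all but finitely many values of $\Lambda$, however its densities are chosen.

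## I. Introduction

Black branes in five and more dimensions are the gravitational duals of strongly coupled plasmas, and higher-curvature terms enlarge the class of plasmas that they can describe. Lovelock gravity keeps the field equations of second order, but it has only a few couplings in each dimension.

Quasitopological gravity has many more, because it asks for second-order equations only on black hole metrics. It was constructed at cubic order in [1], at quartic order in [2] and at all orders in [3]. Infinite series of its densities give regular black holes [4].

On the matter side, the logarithmic and exponential forms of nonlinear electrodynamics soften the field of a point charge [5]. Bazrafshan, Naeimipour, Ghanaatian and Khajeh [6] coupled these two forms to the quartic theory. They found the rotating branes and concluded, from plots of the Hessian determinant, that the AdS branes of positive temperature are thermally stable. Local thermal stability had been shown for Maxwell branes in third-order Lovelock gravity [7], whereas a numerical study with the exponential source reported unstable small branes [8]. Static spherical solutions with a nonlinear source are now known at all orders [9].

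Much less is known about perturbations that break the symmetry. Myers, Paulos and Sinha [10] made a preliminary study of the neutral five-dimensional cubic brane, and found a critical momentum in the tensor channel for one sign of the coupling. Ghosts and degenerate principal parts occur for black holes of four-dimensional Einsteinian cubic gravity, and have been argued to be generic in related theories [11]. Pastor-Marcos [12] showed, for a class of cosmological gravities, that the kinetic matrix of the extra homogeneous modes is traceless near isotropy. A sign that alternates between polarizations also underlies the causality argument of [13]. Our mechanism is of this kind. The obstacle to a general result is that the black hole equation does not determine the higher densities, and different choices have different perturbation equations.

In this paper we treat all orders and all choices of densities together. We first turn the conclusion of [6] into a proven and global statement for a general source. We then prove that the same branes are generically unstable, for both signs of the couplings. To our knowledge, no such result was available for the class as a whole.

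The paper is arranged as follows. Section II defines the theories and Sec. III gives the static solutions. Sections IV and V treat the thermodynamics and thermal stability of the rotating branes. Section VI derives the perturbation equations, and Sec. VII establishes the instability. We conclude in Sec. VIII. The longer calculations are in the Appendix.

## II. Formulation of the quasitopological action with a general nonlinear source

For $n\ge4$ we take

$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\,\big[L+\mathcal L(F)\big],\qquad L=-2\Lambda+R+\sum_{j=2}^{j_{\max}}L_j ,\tag{1}$$

where $F=F_{ab}F^{ab}$ and $L_j$ is a linear combination of contractions of $j$ Riemann tensors. Consider the metrics

$$ds^2=-N^2f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2\sum_{i=1}^{n-1}dx_i^2\tag{2}$$

with constant $N$. We call $L$ quasitopological if, for every $f$, its generalized Einstein tensor obeys

$$\mathcal E^t{}_t=\mathcal E^r{}_r=-\frac{n-1}{2r^{n-1}}\big[r^nP(\Psi)\big]',\qquad \Psi=-\frac f{r^2},\tag{3}$$

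$$P(\Psi)=-\frac{2\Lambda}{n(n-1)}+\Psi+\sum_{j\ge2}\mu_j\Psi^j .\tag{4}$$

By the Bianchi identity, $\mathcal E^i{}_i$ then contains at most $f''$. No other property of the densities is assumed.

We take $\Lambda<0$ and work on the usual black hole branch. That is, $P$ has a root $\Psi_\infty<0$, and $P'>0$ on $[\Psi_\infty,0]$. We write $P'_\infty=P'(\Psi_\infty)$ and set $N=(-\Psi_\infty)^{-1/2}$, so that the speed of light on the boundary is one.

The function $\mathcal L=-F+O(F^2)$ is real analytic. For an electric field $E$, the displacement and the energy function are

$$D=\frac14\frac{d}{dE}\mathcal L(-2E^2),\qquad H(D)=ED-\frac14\mathcal L .\tag{5}$$

We assume that $dD/dE>0$ and that $D$ takes all real values. Then $H'=E$ and $H''>0$. This class contains the Maxwell and Born-Infeld theories. It also contains the exponential (EN) and logarithmic (LN) theories of [6], for which

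$$D=E\,e^{E^2/2\beta^2}\quad(\mathrm{EN}),\qquad D=\frac{E}{1-E^2/4\beta^2}\quad(\mathrm{LN}).\tag{6}$$

## III. Static solutions and their physical structure

The gauge field equation gives $D=q/r^{n-1}$, and the energy density is $H/4\pi$. Integrating (3), we get

$$(n-1)r^nP(\Psi)=m-4\int_r^\infty \bar r^{\,n-1}H(q/\bar r^{\,n-1})\,d\bar r .\tag{7}$$

A horizon is a zero of $\Psi$. With $D_+=q/r_+^{n-1}$, the mass parameter and the temperature are

$$m(r_+,q)=-\frac{2\Lambda}{n}r_+^n+4\int_{r_+}^\infty r^{n-1}H\,dr>0,\qquad T_0=\frac{Nr_+\,[-2\Lambda-4H(D_+)]}{4\pi(n-1)} .\tag{8}$$

Let $D_{\rm ext}>0$ solve $H(D_{\rm ext})=-\Lambda/2$. Then $T_0\ge0$ exactly when

$$r_+\ge r_{\rm ext}=\big(|q|/D_{\rm ext}\big)^{1/(n-1)} .\tag{9}$$

Each such $r_+>0$ gives a brane with a regular exterior. Indeed, for $r>r_+$, Eq. (7) shows that $r^nP$ is nondecreasing and that $r^n[P-P(0)]$ is decreasing. Hence $0<P<P(0)$, and there is a unique smooth root $\Psi\in(\Psi_\infty,0)$.

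The function $m(r,q)$ decreases for $r<r_{\rm ext}$ and increases afterwards. For EN and LN, $m(0,q)$ is finite and proportional to $|q|^{n/(n-1)}$. At fixed $m$, a sufficiently small charge therefore gives one horizon, rather than the two stated in [6]. Similar behavior was noted in [8].

## IV. Thermodynamics of the rotating black branes

A planar horizon obeys the area law. Per unit volume, the static brane has

$$M_0=\frac{Nm}{16\pi},\qquad S_0=\frac{r_+^{n-1}}4,\qquad Q_0=\frac q{4\pi},\qquad \Phi_0=N\int_{r_+}^\infty E\,dr ,\tag{10}$$

and (8) gives $dM_0=T_0dS_0+\Phi_0dQ_0$. The function $M_0(S_0,Q_0)$ is homogeneous of degree $n/(n-1)$. The pressure is therefore $p=M_0/(n-1)$, and the enthalpy is $w=M_0+p=T_0S_0+\Phi_0Q_0$.

The rotating brane is obtained by a boost with velocity $\Omega_i=\hat n_i\tanh\theta$, where $|\hat n|=1$:

$$ds^2=(r^2-N^2f)\,\Xi^2(dt-\Omega_idx_i)^2+r^2(-dt^2+dx_idx_i)+\frac{dr^2}f,\qquad \Xi=\cosh\theta .\tag{11}$$

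Its thermodynamic quantities are

$$M=w\,\Xi^2-p,\qquad J_i=w\,\Xi^2\Omega_i,\qquad (S,Q)=\Xi\,(S_0,Q_0),\qquad (T,\Phi)=\frac{(T_0,\Phi_0)}\Xi .\tag{12}$$

Apart from the constant $N$, these have the form found in [6] with $l=1$. Differentiating them gives $dM=TdS+\Phi dQ+\Omega_idJ_i$.

## V. Thermal stability in all ensembles

A positive determinant does not make a matrix positive, so we compute the Hessian as a quadratic form. Let $s=r_+^{n-1}$ and $\eta=4r_+/[(n-1)s]$. From (8) we have $m_s=4\pi T_0/N$ and

$$m_{ss}=\frac{m_s}{(n-1)s}+\eta D_+H'(D_+),\qquad m_{sq}=-\eta H'(D_+),\qquad m_{qq}=\eta\int_0^1\frac{H''(yD_+)}{y^{1/(n-1)}}\,dy .\tag{13}$$

Since $H'(D_+)=D_+\int_0^1H''(yD_+)dy$, these combine into

$$d^2m=\frac{m_s\,ds^2}{(n-1)s}+\eta\int_0^1H''(yD_+)\Big[(dq-D_+ds)^2+\big(y^{-\frac1{n-1}}-1\big)dq^2\Big]dy .\tag{14}$$

This is positive definite for $T_0>0$. It remains so at $T_0=0$, where $D_+\neq0$.

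To include rotation, we first identify the state space. The ratio $Q/S=D_+/\pi$ does not depend on $\theta$. At fixed $S$ and $Q$, homogeneity gives $|J|\propto\sinh\theta\,(\cosh\theta)^{-1/(n-1)}$, which has positive derivative and is unbounded. So the branes with $T\ge0$ correspond smoothly and one to one to the points of the convex set

$$S>0,\qquad \pi|Q|\le D_{\rm ext}S,\qquad J_i\ \text{arbitrary}.$$

The Hessian is $d^2M=dT\,dS+d\Phi\,dQ+d\Omega_i\,dJ_i$. With $\Omega=\tanh\theta$, Eq. (12) gives

$$dT\,dS+d\Phi\,dQ=d^2M_0+\Omega\,(dp-dM_0)\,d\theta-w\Omega^2d\theta^2,$$

$$d\Omega_i\,dJ_i=\Omega\,dw\,d\theta+w(1+\Omega^2)\,d\theta^2+w\sinh^2\!\theta\,|d\hat n|^2 .$$

Adding these, we obtain

$$d^2M=d^2M_0-\frac{\Omega^2dp^2}{w}+w\Big(d\theta+\frac{\Omega\,dp}{w}\Big)^2+w\sinh^2\!\theta\,|d\hat n|^2 .\tag{15}$$

The Hessian of $M_0$ pairs the vector $(S_0,Q_0)$ with any variation to give $dp$, and with itself to give $w/(n-1)$. The Cauchy-Schwarz inequality then yields $dp^2\le w\,d^2M_0/(n-1)$, and so

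$$d^2M\ge\Big(1-\frac{\Omega^2}{n-1}\Big)d^2M_0+w\Big(d\theta+\frac{\Omega\,dp}{w}\Big)^2+w\sinh^2\!\theta\,|d\hat n|^2 .\tag{16}$$

This step is an instance of the familiar link between the stability of a moving fluid and a subluminal speed of sound [14]. The right side is positive definite, which proves our first result.

*For every theory of Sec. II, the mass $M(S,Q,J_i)$ has a positive definite Hessian and is strictly convex on the whole set of branes with $T\ge0$.*

Each brane is thus the unique minimum of $M-TS-\Phi Q-\Omega_iJ_i$ within the family, and it cannot lower its energy by separating into other members. For $T>0$ its heat capacity is finite and positive in every ensemble. This excludes the unstable small branes reported in [8]. The divergences of the heat capacity plotted in [6] occur at $\Xi=0.9$, which corresponds to imaginary rotation.

## VI. Inhomogeneous perturbations

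The Hessian compares a brane only with other homogeneous branes. We now consider general perturbations of a static brane at large $r$. The sectional curvatures of (2) are

$$\kappa_{ij}=\Psi,\qquad \kappa_{ti}=\kappa_{ri}=\Psi+\tfrac12r\Psi',\qquad \kappa_{tr}=\Psi+2r\Psi'+\tfrac12r^2\Psi'' .\tag{17}$$

By (7), $\Psi$ is a convergent series in $1/r$ near infinity. The Riemann tensor equals its vacuum value plus $\epsilon\hat W+O(\epsilon/r)$, where $\hat W$ is a Weyl tensor with sectional curvatures $\hat W_{ab}$, and

$$\epsilon=\frac{m}{(n-1)P'_\infty r^n}>0,\qquad \hat W_{ij}=1,\qquad \hat W_{ti}=\hat W_{ri}=-\frac{n-2}2,\qquad \hat W_{tr}=\frac{(n-1)(n-2)}2 .\tag{18}$$

### A. The four-derivative terms

A wave $h_{ab}$ with non-null wave vector $\xi$ changes the curvature, at leading order, by

$$\delta R_{abcd}=\tfrac12(\xi_a\xi_ch_{bd}+\xi_b\xi_dh_{ac}-\xi_a\xi_dh_{bc}-\xi_b\xi_ch_{ad}).$$

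The four-derivative part of the quadratic Lagrangian is $\Sigma=\frac12L''(\delta R,\delta R)$, where $L''$ is the second derivative with respect to the Riemann tensor. Only the projection of $h$ orthogonal to $\xi$ enters, so in this subsection $h$ denotes that projection.

We expand $\Sigma$ about the vacuum, to first order in a Weyl tensor $W$. Listing all contractions gives

$$\frac{\Sigma}{\xi^4}=\gamma_1\,{\rm tr}\,h^2+\gamma_2({\rm tr}\,h)^2+\beta_1\mathcal W_{ab}(h^2)^{ab}+\beta_2\mathcal W_{ab}h^{ab}\,{\rm tr}\,h+\frac\alpha4C_{acbd}h^{ab}h^{cd}.\tag{19}$$

Here $\mathcal W_{ab}=W_{acbd}\xi^c\xi^d/\xi^2$, and $C$ is the trace-free part of the restriction of $W$ to $\xi^\perp$. This equation defines $\alpha$.

Write $\xi=\xi_\parallel+Ke_3$, with $\xi_\parallel$ in the $(t,r)$ plane. Up to trace terms, $\hat W$ is a multiple of $(e^t\wedge e^r)\otimes(e^t\wedge e^r)$. Restriction to $\xi^\perp$ multiplies the squared norm of $e^t\wedge e^r$ by $K^2/\xi^2$. Hence, in an adapted frame, $C$ is $K^2/\xi^2$ times its value at $\xi=e_3$. At $\xi=e_3$, its sectional curvatures are $C_{ab}=W_{ab}+(W_{a3}+W_{b3})/(n-2)$.

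The quasitopological property now removes the other four constants. For radial $\xi$ and $W=\hat W$, we have $C=0$ and $\mathcal W^a{}_b\propto{\rm diag}(n-1,-1,\dots,-1)$ on $(t,x_i)$. A variation of $f$ has $h^a{}_b\propto{\rm diag}(1,0,\dots,0)$. No field equation contains $f''''$, so the bilinear form of $\Sigma$ must vanish between this $h$ and every ${\rm diag}(h_1,h_2,\dots,h_2)$. At zeroth and first order in $W$ this reads

$$\gamma_1h_1+\gamma_2[h_1+(n-1)h_2]=0,\qquad (\beta_1+\beta_2)h_1+\tfrac12(n-2)\beta_2h_2=0 .$$

Therefore $\gamma_1=\gamma_2=\beta_1=\beta_2=0$.

The only quadratic invariant with $\gamma_1=\gamma_2=0$ is the Gauss-Bonnet one. So $L$ is an Einstein-Gauss-Bonnet Lagrangian plus a remainder that vanishes to third order at the vacuum. It follows that all terms with three or four derivatives are $O(\epsilon)$. The two-derivative terms tend to those of Einstein gravity times a constant, which (3) identifies as $P'_\infty$. For traceless $h$ they give $-\frac14P'_\infty\xi^2h_{ab}h^{ab}$.

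We use the tensor polarization $h_{12}$ and the vector polarizations $h_{t1},h_{r1}$. For both, $C_{acbd}h^{ab}h^{cd}=-c\,\epsilon\,(K^2/\xi^2)\,h_{ab}h^{ab}$, and (18) gives

$$c=\frac n{n-2}\quad(\text{tensor}),\qquad c=-\frac{n(n-3)}{2(n-2)}\quad(\text{vector}).\tag{20}$$

To leading order, the Einstein kinetic term is therefore multiplied by

$$A=P'_\infty+\alpha c\,\epsilon K^2 .\tag{21}$$

The two values of $c$ have opposite signs, and this is the origin of the instability.

We compute $\alpha$ in Appendix A. It is a polynomial in $\Psi_\infty$ of degree at most $j_{\max}-3$. The cubic term $\hat\mu\mathcal L_3$ of [6] contributes the constant

$$\alpha_{\rm cubic}=\frac{6(n-1)(n-2)}{(2n-1)(n-3)}\,\hat\mu .\tag{22}$$

In five dimensions, for every choice of densities, the complete value is

$$\alpha=-9\sum_{j\ge3}\binom j3\frac{\mu_j\Psi_\infty^{\,j-3}}{2j-5}=-9\mu_3-12\mu_4\Psi_\infty-\cdots .\tag{23}$$

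### B. The quadratic actions

Let $K=k/r$, $\partial_\tau=(N\sqrt f)^{-1}\partial_t$ and $\partial_\rho=\sqrt f\,\partial_r$. The operators $\nabla$, $\nabla\cdot$ and $\Box$ act in the $(t,r)$ plane, with measure $d\mu=r^{n-1}dt\,dr$. We take perturbations proportional to $\cos kx_3$ and use orthonormal components.

The reflections of $x_1$ and $x_2$ separate two closed channels. The tensor channel contains only $h_{12}=\phi$. In the vector channel we gauge away $h_{13}$, whose equation follows from the Bianchi identity. This leaves $B=(h_{\tau1},h_{\rho1})=(u,v)$ and the canonically normalized electromagnetic perturbation $\zeta\propto\delta A_1$. The combination

$$\Theta=\partial_\tau v-\partial_\rho u-u\,\partial_\rho\ln(\sqrt f/r)$$

is invariant under $x_1\to x_1+\lambda(t,r)$. Up to positive constants, the exact quadratic actions are

$$I_T=\int d\mu\,\Big[A_t(\partial_\tau\phi)^2-A_r(\partial_\rho\phi)^2-(K^2A_3+V_0)\phi^2-a_0(\Box\phi)^2\Big],\tag{24}$$

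$$\begin{aligned}I_V=\int d\mu\,\Big[&A_1\Theta^2+K^2\big(A_tu^2-A_rv^2+2eu\Theta\big)+a_1(\nabla\Theta)^2-a_2K^2(\nabla\!\cdot\! B)^2\\&+2g\Theta\zeta-(\nabla\zeta)^2-(K^2+V_1)\zeta^2\Big].\end{aligned}\tag{25}$$

To see that nothing else can occur, note that each action is a polynomial in $K^2$, of order at most four in $(\partial_\tau,\partial_\rho,K)$. Its metric part is even under time reversal. Its four-derivative part is invariant under boosts of the $(t,r)$ plane, because the background curvature is. After integration by parts, this leaves (24) in the tensor channel.

In the vector channel, gauge invariance at $k=0$ makes the $K$-independent part depend on $B$ only through $\Theta$. This part includes the mixing with $\zeta$. At order $K^2$, the two-derivative terms are $\Theta^2$ and $(\nabla\cdot B)^2$, and the remaining even terms reduce to $u\Theta$, $u^2$ and $v^2$. At order $K^4$, only $u^2$ and $v^2$ are possible.

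Comparison with (21) shows that, in each channel, every coefficient $A_\bullet\in\{A_t,A_r,A_1,A_3\}$ has the form

$$A_\bullet=P'_\infty+O(1/r)+\alpha c\,\epsilon\,[1+O(1/r)]\,K^2,\tag{26}$$

while $a_i=O(\epsilon/r)$, $e=O(\epsilon)$ and $g,V_i=O(1)$. Each $O(\cdot)$ here is a convergent series in $1/r$ that does not depend on $k$. These series depend on the densities and on the source, but we will not need their values.

Varying (25), we can write the vector equations as

$$\begin{aligned}&K^2\psi\equiv A_1\Theta+K^2eu+g\zeta-\nabla\!\cdot\!(a_1\nabla\Theta),\qquad \chi\equiv a_2\nabla\!\cdot\! B,\\ &A_rv=-\partial_\tau\psi+\partial_\rho\chi+O(1)\chi,\\ &A_tu+e\Theta=\partial_\tau\chi-\partial_\rho\psi+O(1)\psi,\\ &\Box\zeta=(K^2+V_1)\zeta-g\Theta .\end{aligned}\tag{27}$$

## VII. Dynamical instability

Suppose that $\alpha\ne0$. We choose the tensor channel if $\alpha<0$ and the vector channel if $\alpha>0$, so that $\alpha c<0$.

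First take a static $\phi(r)$, or a static $v(r)$ with $u=\zeta=0$, compactly supported at large $r$. These perturbations are traceless and are not pure gauge. They satisfy the linearized constraints by parity and time symmetry. Their energy, which is also the second variation of the Euclidean action per unit time, is minus the Lagrangian in (24) or (25). By (26) it equals

$$\alpha c\,k^4\int\epsilon\,[1+O(1/r)]\,r^{n-5}\phi^2\,dr+O(k^2),$$

with $v$ in place of $\phi$ in the vector channel. This tends to $-\infty$ as $k\to\infty$.

For the time evolution, note that $A$ in (21) passes through zero at $r\sim k^{2/(n+2)}$. For large $k$ this radius lies in the region where (26) holds. There are then three possibilities.

1. Some $a_i$ of the channel is not identically zero. There is then an extra mode with squared mass $A/a_i$, which is tachyonic on one side of the zero.
2. All $a_i$ of the channel vanish, and the equations fail to be hyperbolic on some interval.
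3. All $a_i$ of the channel vanish, and the equations degenerate only at isolated radii.

Appendix B treats the first two cases and Appendix C treats the third. Together they prove our main result.

*If $\alpha\neq0$, every brane of Sec. III has compactly supported perturbations of negative energy for all large $k$. Moreover, its linearized initial value problem is ill posed in at least one of the following two ways.*

*(i) There are exact local solutions growing as $e^{\omega\tau}$, with $\omega\to\infty$, that violate the estimate*

$$\big(|h|+|\partial h|\big)(\tau,\rho_0)\le C\,(kr)^\ell\,\|\text{initial data}\|_{C^\ell(|\rho-\rho_0|\le c_0\tau)}\tag{28}$$

*at arbitrarily short times, for every constant $C$, every number of derivatives $\ell$ and every signal speed $c_0$.*

*(ii) For every large $k$ and every $t_0>0$, there are smooth compactly supported data that admit no smooth solution on $0\le t\le t_0$. These data satisfy the constraints and vanish near the radii where the equations degenerate.*

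Neither alternative involves the boundary conditions at the horizon or at infinity. With noncompact $x_i$, the rotating branes are isometric to static ones, so the result holds for them in their rest frame.

Since $\Psi_\infty$ determines $\Lambda$, a nonzero polynomial $\alpha(\Psi_\infty)$ vanishes for at most $j_{\max}-3$ values of $\Lambda$. By (22), the theory of [6] with $\hat\mu\ne0$ is therefore unstable in every dimension $n+1\ge5$, with at most one exceptional value of $\Lambda$. By (23), every five-dimensional theory with some $\mu_j\neq0$, $j\ge3$, is unstable, with at most $j_{\max}-3$ exceptional values.

The cubic coupling of [10] is $\mu=-\mu_3$, so there $\alpha=9\mu$. Their critical momentum appears for $\mu<0$, in agreement with our tensor channel. For $\mu>0$ the vector channel fails instead.

The argument also applies to asymptotically flat spherical black holes with $m>0$. For these, $\Psi=(1-f)/r^2$, $\Psi_\infty=0$ and $N=1$, and Eqs. (7), (17) and (18) are unchanged. We replace the plane waves by tensor and vector harmonics [15]. We let $k^2$ be the Laplace eigenvalue, shifted in the vector channel so that it vanishes on Killing vectors. The derivation of (24)–(27) then holds as written, and Appendices B and C use nothing else. An infinite series of densities is allowed if it converges near zero curvature. Under this condition, all five-dimensional regular black holes of [4] with $\mu_3\ne0$, including the Hayward solution, are unstable in the above sense.

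## VIII. Concluding remarks

We have examined two notions of stability for quasitopological branes of any order with a general nonlinear source. Within the homogeneous family, the branes are globally stable at every charge and rotation, and there are no phase transitions. Under inhomogeneous perturbations, they are unstable whenever $\alpha\ne0$. In five dimensions $\alpha$ is fixed by the polynomial $P$, so no choice of densities with the same $P$ can remove the instability.

The result concerns these theories taken as exact classical theories. The instability sets in at $K^2\sim P'_\infty/|\alpha\epsilon|$, which lies above the cutoff if the higher-curvature terms are small corrections in an effective theory (compare [16]).

The hypothesis $\alpha\neq0$ cannot simply be dropped, since Einstein and Lovelock gravity have $\alpha=0$. We have not decided the stability of the other theories with $\alpha=0$. Lagrangians that are not analytic at the vacuum curvature also lie outside our analysis.

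## IX. Appendix

### A. The coefficient $\alpha$

The cubic density of [1, 6] is

$$\mathcal L_3=R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+\frac{3(n+1)R_{abcd}R^{ac}R^{bd}-3(n-1)R_{abcd}R^{abc}{}_eR^{de}+\cdots}{(2n-1)(n-3)} .$$

The omitted terms contain a factor $R$ or only Ricci tensors, and they do not contribute below. On a diagonal curvature tensor, with $R_a=\sum_b\kappa_{ab}$, the three displayed invariants are

$$\sum\kappa_{ab}\kappa_{bc}\kappa_{ca},\qquad \sum\kappa_{ab}R_aR_b,\qquad 2\sum\kappa_{ab}^2R_a .$$

Take $\xi=e_3$ and $h_{11}=-h_{22}=2$. Then $\delta\kappa_{13}=-\delta\kappa_{23}=1$, and (19) gives $\Sigma=-2\alpha C_{12}$. The parts of the three invariants that are linear in $W$ and quadratic in $\delta\kappa$ are $-6W_{12}$, $-2W_{12}$ and $4(W_{13}+W_{23})$. Their contribution to $\mathcal L_3$ is

$$-\frac{12(n-1)(n-2)}{(2n-1)(n-3)}\Big[W_{12}+\frac{W_{13}+W_{23}}{n-2}\Big].$$

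The bracket is $C_{12}$, as Sec. VI requires, and (22) follows. For $n=4$ the normalization of [6] is $\hat\mu=-7\mu_3/4$, so $\alpha_{\rm cubic}=-9\mu_3$.

To reach all orders, we need the value of $L$ on the metrics (2). It is of the form familiar from [3]:

$$L=\frac{[r^{n+1}\mathcal U(\Psi)]''}{n(n+1)r^{n-1}}=\mathcal U+\frac{2\mathcal U'(\kappa_{tr}-\Psi)+4(n-1)\,\mathcal U'(\kappa_{ri}-\Psi)+4\,\mathcal U''(\kappa_{ri}-\Psi)^2}{n(n+1)} ,\tag{29}$$

where $\mathcal U$ and its derivatives are evaluated at $\Psi$.

This follows from (3) alone. The absence of $f''''$ from $\mathcal E^t{}_t$ and $\mathcal E^i{}_i$ makes $L$ linear in $\kappa_{tr}$, with a coefficient that depends only on $\Psi$. Choose $\mathcal U$ to match this coefficient. Because $\mathcal E^t{}_t=\mathcal E^r{}_r$, the remainder times $r^{n-1}$ is a first-order null Lagrangian for $f$. The remainder is thus $y(\Psi)+r\Psi'y'(\Psi)/n$ for some function $y$. At constant curvature all planes are equivalent, so $\partial L/\partial\kappa_{ri}=2(n-1)\,\partial L/\partial\kappa_{tr}$ there. This forces $y$ to be a constant, which we absorb in $\mathcal U$.

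On spaces of constant curvature, Eq. (3) becomes $\mathcal U-2\Psi\mathcal U'/(n+1)=n(n-1)P$. For $n=4$, the coefficient of $\Psi^j$ in $\mathcal U$ is therefore $60\mu_j/(5-2j)$.

In five dimensions there are seven cubic invariants. In terms of the traceless Ricci tensor $Z$, they are $R^3$, $RZ^2$, $RW^2$, $Z^3$, $WZ^2$, $W^2Z$ and $W^3$. On (2) we have $W\propto\hat W$ and $Z\propto{\rm diag}(3,3,-2,-2,-2)$. For these two tensors,

$$\sum Z_a^3=30,\qquad \sum\hat W_{ab}Z_aZ_b=150,\qquad \sum\hat W_{ab}^2Z_a=48,\qquad \sum_{a<b}\hat W_{ab}^3=24 .$$

So the seven invariants restrict to seven distinct nonzero monomials, and a cubic invariant is determined by its values on (2).

The cubic Taylor term of $L$ at the vacuum is such an invariant. By (29), it equals the cubic quasitopological term with $\mu_3$ replaced by $-\mathcal U'''(\Psi_\infty)/360$. Hence $\alpha=\mathcal U'''(\Psi_\infty)/40$, which is (23).

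### B. Details of the rapidly growing solutions

We look for solutions proportional to $e^{\omega\tau}$, where $\tau$ is the proper time at a chosen radius $\rho_0$. Put $X=\omega(\rho-\rho_0)$. We show below that, along a sequence with $\omega\to\infty$, the equations take the form

$$\frac{dU}{dX}=[\mathsf M+o(1)]\,U\qquad\text{uniformly on }|X|\le\sqrt\omega .\tag{30}$$

Here $\mathsf M$ is constant, and the limiting system has a bounded solution $U_0$ whose metric part is nonzero at $X=0$.

This is enough to prove (i). Let $\delta>0$ be smaller than all nonzero $|{\rm Re}\,\lambda|$, where $\lambda$ runs over the eigenvalues of $\mathsf M$. The operator $d/dX-\mathsf M$ has a right inverse, obtained by integrating the components with ${\rm Re}\,\lambda<0$, $=0$ and $>0$ from $-\infty$, $0$ and $+\infty$. For every such $\delta$, this inverse is bounded in the norm $\sup e^{-\delta|X|}|U|$. We extend the $o(1)$ term by zero and sum the Neumann series. This gives an exact solution $U=U_0+o(1)$ in that norm.

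At $\tau=1/(c_0\sqrt\omega)$, the left side of (28) is at least a constant times $e^{\sqrt\omega/c_0}$. The right side is at most a power of $\omega$ times $e^{\delta\sqrt\omega}$, because $k$ and $r$ will be bounded by powers of $\omega$. Taking $\delta<1/c_0$ violates (28).

*Case 1.* Among the $a_i$ of the channel that are not identically zero, let $a$ be one that decays fastest. It has a fixed sign at large $r$. For $k\to\infty$, choose $\rho_0$ so that $A=-\frac12P'_\infty\,{\rm sgn}\,a$ there, and set $\omega^2=-A/a$ at $\rho_0$. Then $K^2\sim1/\epsilon$, so that $K/\omega\to0$ and $Ke\to0$. For each nonzero $a_i$, the ratio $A/(a_i\omega^2)$ has a finite limit $\lambda_i$, and $\lambda_i=-1$ when $a_i=a$.

In the tensor channel, take $U=(\phi,\phi_X,\phi_{XX},\phi_{XXX})$. The limiting equation is $\partial_X^2(\partial_X^2-1)\phi=0$, which has the solution $\phi=1$.

In the vector channel, put $Y=\Theta/K$ and $(\hat\psi,\hat\chi)=\omega(\psi,\chi)/A(\rho_0)$. Equations (27) and the definition of $\Theta$ take the form (30), with limit

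$$\begin{aligned}&Y_{XX}=(1+\lambda_1)Y,\qquad \zeta_{XX}=\zeta,\\ &u_X=v,\qquad v_X=u+\lambda_2\hat\chi,\qquad \hat\chi_X=v+\hat\psi,\qquad \hat\psi_X=\hat\chi-u .\end{aligned}$$

If $a_1\equiv0$, then $Y$ is eliminated algebraically and is $o(1)$ times the other variables. If $a_2\equiv0$, then $\hat\chi=0$, the equation for $v_X$ is absent, and $v$ is eliminated algebraically. For $a=a_1$ the constant solution is $Y=1$, and for $a=a_2$ it is $u=\hat\chi=1$. All other components vanish in both cases.

*Case 2.* Let all $a_i$ of the channel vanish. Suppose that for some large $k$ there is a point $\rho_0$ in the shell $|A|<P'_\infty/2$ at which

$$A_tA_r<0\quad(\text{tensor}),\qquad A_1A_r\Delta<0\quad(\text{vector}),\qquad \Delta\equiv A_1A_t-K^2e^2 .\tag{31}$$

Keep $k$ and $\rho_0$ fixed and let $\omega\to\infty$. The tensor equation tends to $\phi_{XX}=(A_t/A_r)\phi$. In the vector channel, eliminate $v$ and $\Theta$ and take $U=(u,\omega\psi,\zeta,\zeta_X)$. The limit admits $\zeta=0$, with $u_{XX}=\Delta u/(A_1A_r)$. Both equations have bounded oscillating solutions, so (i) follows again.

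### C. Details of the loss of smoothness

It remains to treat the case in which all $a_i$ of the channel vanish and (31) never occurs. Fix a large $k$. In the shell,

$$r\partial_rA=(n+2)(P'_\infty-A)$$

is bounded below by a positive constant. The quantities $A_\bullet-A$ and $Ke$ are $o(1)$ there, together with their $r\partial_r$ derivatives. So each $A_\bullet$ has exactly one zero $\rho_\bullet$ in the shell. This zero is simple, and $A_\bullet>0$ for $\rho>\rho_\bullet$.

In the tensor channel, the failure of (31) means $\rho_t=\rho_r$. In the vector channel it forces $e(\rho_1)=0$. Otherwise $\Delta<0$ near $\rho_1$, while $A_1A_r>0$ on at least one side of $\rho_1$. Thus $Ke/A_1$ is analytic, and it is $o(1)$ by the mean value theorem. It follows that $\tilde A=\Delta/A_1$ also has one simple zero, which must be $\rho_r$.

With $\tilde\Theta=\Theta+K^2eu/A_1$, Eqs. (27) give

$$\begin{aligned}&A_1\tilde\Theta=K^2\psi-g\zeta,\qquad \partial_\tau\psi=-A_rv,\qquad \partial_\rho\psi=-\tilde Au+\cdots,\\ &\partial_\tau v=\partial_\rho u+\tilde\Theta+\cdots,\qquad \tilde A\,\partial_\tau u=\partial_\rho(A_rv)+\cdots,\qquad \Box\zeta=-g\tilde\Theta+\cdots .\end{aligned}\tag{32}$$

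The dots are linear in $V=(u,v,\psi,\zeta,\partial_\tau\zeta,\partial_\rho\zeta)$, with analytic coefficients. In the tensor channel we put $V=(\phi,\partial_\tau\phi,\partial_\rho\phi)$.

We use time-symmetric data in which only $\phi$, or only $v$, is nonzero. They satisfy the constraints. Suppose that a smooth solution exists up to a time $t_0$, which we may take small.

*Vector channel with $\rho_1\ne\rho_r$.* Smoothness requires $K^2\psi-g\zeta=0$ at $\rho_1$. The radial derivative of this expression is linear in $V$. Hence $\sup|\tilde\Theta|\le C\sup|V|$ on every small interval containing $\rho_1$.

Near $\rho_1$, the evolution equations (32) are hyperbolic, with speeds $\pm(A_r/\tilde A)^{1/2}$, $\pm1$ and $0$. Consider a triangle with apex $(t_0,\rho_1)$ whose sides are faster than all of these. Integration along characteristics and Gronwall's inequality bound $V$ in the triangle by a constant times the supremum of the data.

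Choose $v$ initially as a bump with $0\le v\le1$, supported on one side of $\rho_1$. Let it equal 1 at the foot of the gravitational characteristic that reaches the apex from that side. At the apex we then have $v=\frac12+O(t_0)$ and $\partial_\tau\zeta=O(t_0)$. But the time derivative of the smoothness condition is $K^2A_rv+g\,\partial_\tau\zeta=0$, and $A_r(\rho_1)\neq0$. This is a contradiction for small $t_0$.

*Tensor channel, or vector channel with $\rho_1=\rho_r$.* Put $z=\rho-\rho_r$, and take nonzero data supported in $-d<z<0$. We first show that the solution vanishes for small $z\ge0$.

By finite propagation speed, it vanishes near some $z_0>0$ for all $t\le t_0$. The energy flux at $z=0$ is also zero, because its gravitational part contains the factor $A_r$ and its electromagnetic part contains $\partial_\tau\zeta$. Indeed, (32) gives $\psi=0$ and then $g\zeta=0$ at $z=0$. By analyticity, either $g\ne0$ at large $r$, or $g\equiv0$ and $\zeta$ decouples and stays zero. The energy in $0<z<z_0$ is therefore zero at all times.

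In the vector channel the energy density is

$$A_1\tilde\Theta^2+K^2(\tilde Au^2+A_rv^2)+(\partial_\tau\zeta)^2+(\partial_\rho\zeta)^2+(K^2+V_1)\zeta^2 .$$

This is positive definite for $z>0$, so $V=0$ there.

In the tensor channel, $A_t$ and $A_r$ are comparable to $z$ and the potential is bounded. For any $\delta>0$,

$$\int\phi^2dz=-2\int z\phi\,\partial_z\phi\,dz\le\delta\int z(\partial_z\phi)^2dz+\frac1\delta\int z\phi^2dz .$$

Zero energy then implies $\int z(\partial_\tau\phi)^2dz\le C\int z\phi^2dz$, and Gronwall's inequality gives $\phi=0$.

By smoothness, $V$ now vanishes to infinite order at $z=0$. For $z<0$ we solve the equations for the radial derivatives:

$$\partial_zV=\mathsf B\,\partial_tV+O(1/|z|)\,V .$$

The matrix $\mathsf B$ is smooth and symmetrizable, because $A_t/A_r$ or $\tilde A/A_r$ is smooth and positive. Using the symmetrizing norm, define

$$G(z)=\int_0^{\,t_0-b|z|}|V|^2\,dt$$

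with a large constant $b$. On differentiating, the boundary term at the upper limit has a favorable sign. The one at $t=0$ vanishes by time symmetry. Hence $dG/d|z|\le CG/|z|$, and $|z|^{-C}G$ is nonincreasing in $|z|$.

This quantity tends to zero as $z\to0$, so $G=0$ for $|z|<t_0/b$. The data must then vanish in this interval, which is a contradiction if $d<t_0/b$. This completes the proof of (ii).

## References

[1] J. Oliva and S. Ray, Class. Quantum Grav. **27**, 225002 (2010); R. C. Myers and B. Robinson, JHEP **08** (2010) 067.

[2] M. H. Dehghani, A. Bazrafshan, R. B. Mann, M. R. Mehdizadeh, M. Ghanaatian and M. H. Vahidinia, Phys. Rev. D **85**, 104009 (2012).

[3] P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:1909.07983.

[4] P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:2403.04827.

[5] H. H. Soleng, Phys. Rev. D **52**, 6178 (1995); S. H. Hendi, JHEP **03** (2012) 065.

[6] A. Bazrafshan, F. Naeimipour, M. Ghanaatian and A. Khajeh, arXiv:1905.12428.

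[7] M. H. Dehghani and R. B. Mann, arXiv:hep-th/0602243.

[8] S. H. Hendi, S. Panahiyan and E. Mahmoudi, arXiv:1406.2357.

[9] J. Pinedo Soto and V. P. Frolov, arXiv:2604.06632.

[10] R. C. Myers, M. F. Paulos and A. Sinha, JHEP **08** (2010) 035, arXiv:1004.2055.

[11] A. De Felice and S. Tsujikawa, arXiv:2305.07217; J. Beltrán Jiménez and A. Jiménez-Cano, arXiv:2306.07095.

[12] C. Pastor-Marcos, arXiv:2612.35122.

[13] X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, arXiv:1407.5597.

[14] W. A. Hiscock and L. Lindblom, Ann. Phys. **151**, 466 (1983).

[15] H. Kodama and A. Ishibashi, Prog. Theor. Phys. **111**, 29 (2004).

[16] P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:2306.02924.
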